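# Lines on K3-quartics via orthogonal tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev and Rams proved, by computer, that a complex K3-quartic with at least 49 lines contains four coplanar lines, and that one with a singular point contains at most 52 lines. We give a short computer-free proof of the first statement, with 48 in place of 49. The second is recovered only in part: we show that a K3-quartic of total Milnor number $\mu$ has at most $76-\mu(64-\mu)/12$ lines, hence at most 51 if $\mu\ge5$.

## 1. Introduction

A *K3-quartic* is a quartic surface $X\subset\mathbb P^3(\mathbb C)$ with at worst Du Val singularities. The aim of this note is to replace machine computation with linear algebra in as much as possible of the following theorem [DR1, Theorem 1.1].

- **(A)** A K3-quartic with $\operatorname{Sing}X\neq\varnothing$ has at most 52 lines.
- **(B)** A K3-quartic with at least 49 lines has four coplanar lines.

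We prove (B) completely, in a stronger form. **We do not obtain a complete proof of (A)**; the missing cases are listed after Addendum 1.4.

**Theorem 1.1** (see §5.1). *A K3-quartic with at least 48 lines contains four distinct coplanar lines.*

Let $\rho$ be the Picard number of the minimal resolution of $X$. Let $\mu$ be the total Milnor number of $X$, *i.e.*, the number of exceptional curves.

**Theorem 1.2** (see §5.2). *Put $n:=\rho-1$. The number $N$ of lines on a K3-quartic satisfies*
$$
N\le\frac2{27}\left(16n-15\mu+\frac{(4n-3\mu)^2}{27-n}\right)\le 76-\frac{\mu(64-\mu)}{12}.
$$

*Table 1. The bound of Theorem 1.2, rounded down*

| $\mu$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $\rho=20$ | 76 | 70 | 65 | 60 | 56 | 51 | 47 |
| $\rho=19$ | 64 | 59 | 54 | 50 | 46 | 42 | 38 |
| $\rho=18$ | 54 | 50 | 46 | 42 | 38 | 35 | 32 |

The bound increases with $\rho$ and decreases with $\mu$, so the table gives the following part of (A).

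**Corollary 1.3.** *A K3-quartic with a singular point has at most 51 lines, unless $\rho=20$ and $\mu\le4$, or $\rho=19$ and $\mu\le2$.*

These results use neither a computer nor any classification of elliptic pencils or line configurations. One more case of (A) follows from the computer-aided classification of smooth quartics with many lines [DIS]. Nothing else in this note depends on it.

**Addendum 1.4** (see §5.3). *If $\operatorname{Sing}X\ne\varnothing$, then at most 52 lines on $X$ are disjoint from $\operatorname{Sing}X$.*

Thus (A) is left unproved here for the quartics that satisfy all three of the following conditions:

- $(\rho,\mu)$ is one of the six pairs excepted in Corollary 1.3;
- some line passes through a singular point;
- some four lines are coplanar.

For these quartics, the only proof known to us is the computation in [DR1, §3].

### 1.1. Contents of the paper

In §2 we represent the lines by pairwise orthogonal vectors in a Euclidean space of tensors. In §3 this orthogonality bounds the spectrum of the Gram matrix of the lines, which forces triangles among any 48 of them. In §4 we show that the orthogonality survives averaging over the Weyl group of the singularities, and we estimate the lengths of the averages. The proofs are completed in §5.

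### 1.2. History of the problem

The bound of 64 lines is due to Segre [Se] and Rams–Schütt [RS] for smooth quartics, and to Veniani [Ve] for all K3-quartics. For $\rho=20$ and $\mu\le2$, Veniani's bound is better than Theorem 1.2.

Triangle-free configurations on smooth quartics were bounded by 52 in [DIS, Theorem 7.9]. For K3-quartics, the bound 48 underlying (B) is obtained in [DR1, §§5–6], using also [DR2], by separate computer searches for quadrangular, pentagonal, astral and locally elliptic graphs. Proposition 3.2 below gives 47 for all four classes at once. It does not recover the sharper bounds of [DR1] for the last three classes, which neither (A) nor (B) needs.

The construction in §2.2 is the classical one behind the relative bounds for equiangular lines and spherical two-distance sets [LS, DGS]. For $\mu=0$, Theorem 1.2 is exactly the bound of [DGS]. As far as we recall, its application to lines on surfaces is due to N. Elkies. Estimating eigenvalues of a Gram matrix through the Frobenius product, as in Lemma 3.1, is also a known idea, *cf.* Balla [Ba]. Lemma 2.2 is close to the description of the multiple sections of a triangular pencil in [DR1, §3.1]. We are not aware of an earlier use of the third moment (§3) or of Weyl group averaging (§4) in this problem.

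## 2. Preliminaries

### 2.1. Lines and exceptional curves

Let $\tilde X\to X$ be the minimal resolution. It is a K3-surface, so $\rho\le20$. The pull-back $h\in\operatorname{NS}(\tilde X)$ of the plane class is nef, $h^2=4$, and every member of $|h|$ is the pull-back of a plane section. We identify a line with the class $l$ of its strict transform, so that $l^2=-2$ and $l\cdot h=1$.

By the Hodge index theorem,
$$
E:=h^\perp\subset\operatorname{NS}(\tilde X)\otimes\mathbb R,\qquad \langle x,y\rangle:=-x\cdot y,
$$
is a Euclidean space of dimension $n=\rho-1\le19$.

The exceptional curves are the simple roots of a root system in $E$. Its irreducible components $R_j$ are of type $A$, $D$ or $E$ and correspond to the singular points. They span pairwise orthogonal subspaces $E_j$ of dimensions $r_j$, with $\sum r_j=\mu$. The Weyl group $W=\prod W_j$ is generated by the reflections $x\mapsto x+(x\cdot e)e$ in these roots. It acts on $\operatorname{NS}(\tilde X)$ by isometries fixing $h$.

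We use the following well-known fact:
$$
\text{there is no }u\in\operatorname{NS}(\tilde X)\text{ with }u^2\ge0\text{ and }u\cdot h\in\{1,2\}.\tag{2.1}
$$
Indeed, Riemann–Roch would give $\dim|u|\ge1$, so $\tilde X$ would be covered by irreducible curves of degree at most 2. Such curves are exceptional curves, lines or conics. They are therefore $(-2)$-curves, and there are only countably many of those.

**Lemma 2.1.** *Let $l,m$ be lines, let $e\in R_j$ be a root, and let $w\in W$. Then:*

1. *$|l\cdot e|\le1$;*
2. *$w(l)\cdot m\le1$;*
3. *if $l\ne m$, then $w(l)\cdot m\in\{0,1\}$.*

*Proof.* For (1) and (2), apply (2.1) to $l\pm e$ and to $w(l)+m$.

A line has non-negative intersection with each exceptional curve, so the projection of $-l$ to $\bigoplus E_j$ is a dominant weight. For a dominant weight $\omega$, the difference $\omega-w(\omega)$ is a non-negative combination of simple roots [Hu, §13.2, Lemma A]. Hence $w(l)-l$ is a non-negative combination of exceptional curves. If $l\neq m$, this gives $w(l)\cdot m\ge l\cdot m\ge0$, which proves (3). ∎

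In particular, distinct lines satisfy $l\cdot m\in\{0,1\}$. The *Fano graph* of $X$ has the lines as its vertices, with $l$ and $m$ adjacent if $l\cdot m=1$.

**Lemma 2.2.** *If $X$ does not contain four distinct coplanar lines, then each triangle in its Fano graph has a vertex of valency 2.*

*Proof.* Let $l_1,l_2,l_3$ be a triangle. The class $h-l_1-l_2-l_3$ has square $-2$ and degree 1, so it is effective by Riemann–Roch. Therefore
$$
l_1+l_2+l_3+m+D\in|h|,
$$
where $m$ is a line and $D\ge0$ is supported on the exceptional curves. The lines $l_1,l_2,l_3,m$ are coplanar, so we may assume that $m=l_1$. Any line $l$ outside the triangle then satisfies $1=l\cdot h\ge2\,l\cdot l_1$, whence $l\cdot l_1=0$. ∎

### 2.2. Lines as orthogonal tensors

For a class $u$ with $u^2=-2$ and $u\cdot h=1$, put $v_u:=u-\frac14h\in E$. For two such classes,
$$
\langle v_u,v_{u'}\rangle=\tfrac14-u\cdot u';\qquad\text{in particular,}\quad |v_u|^2=\tfrac94.\tag{2.2}
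$$

Let $\operatorname{Sym}E$ be the space of self-adjoint operators on $E$, and write $v\otimes v$ for the operator $x\mapsto\langle x,v\rangle v$. Equip $V:=\operatorname{Sym}E\oplus E$ with the form
$$
(T,x)*(T',x'):=\operatorname{tr}(TT')-\tfrac1{27}\operatorname{tr}T\operatorname{tr}T'+\tfrac12\langle x,x'\rangle .
$$
This form is positive definite, because $(\operatorname{tr}T)^2\le n\operatorname{tr}T^2$ and $n<27$. We denote its norm by $\|\cdot\|$.

Put $\varphi(u):=(v_u\otimes v_u,\,v_u)\in V$. With $t:=\langle v_u,v_{u'}\rangle$, equation (2.2) gives
$$
\varphi(u)*\varphi(u')=t^2-\tfrac3{16}+\tfrac12t=(u\cdot u')(u\cdot u'-1).\tag{2.3}
$$
Thus, as $l$ runs over the lines, the vectors $\varphi(l)$ are pairwise orthogonal and $\|\varphi(l)\|^2=6$.

## 3. Triangles

Let $\Gamma$ be an induced subgraph of the Fano graph. Denote by $A$ its adjacency matrix and by $J$ the matrix with all entries 1. By (2.2), the Gram matrix of the vectors $v_l$, $l\in\Gamma$, is
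$$
G=2I-A+\tfrac14J .
$$

**Lemma 3.1.** *The matrix $G$ has rank at most 19, and its eigenvalues lie in $[0,12]$.*

*Proof.* As a Gram matrix of vectors in $E$, the matrix $G$ is positive semidefinite of rank at most 19. For any real vector $x=(x_l)$, we have
$$
\tfrac12\,x^{\mathsf T}Gx=\tfrac12\Bigl|\sum x_lv_l\Bigr|^2\le\Bigl\|\sum x_l\varphi(l)\Bigr\|^2=6\sum x_l^2 .\qquad∎
$$

**Proposition 3.2.** *Assume that $\Gamma$ has exactly 48 vertices. Let $\tau$ be the number of triangles in $\Gamma$, and let $k_l$ be the valency of $l$ in $\Gamma$. Then*
$$
72\,\tau\ge96+\sum_{l\in\Gamma}(3k_l-34)^2 .
$$
*In particular, a triangle-free set of lines has at most 47 elements.*

*Proof.* Reading off the entries of $G$, we find
$$
\operatorname{tr}G=108,\qquad
\operatorname{tr}G^2=\sum_l\frac{81+9k_l+(47-k_l)}{16}=384+\frac12\sum_lk_l .
$$
Put $B:=2I-A$. Its row sums are $2-k_l$, and $\operatorname{tr}B^3=\sum_l(8+6k_l)-6\tau$. Since $J^2=48J$,
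$$
\begin{aligned}
\operatorname{tr}G^3&=\operatorname{tr}B^3+\tfrac34\operatorname{tr}(B^2J)+9\operatorname{tr}(BJ)+36\operatorname{tr}J\\
&=\sum_l\Bigl(8+6k_l+\tfrac34(2-k_l)^2+9(2-k_l)+36\Bigr)-6\tau\\
&=3120+\sum_l\bigl(\tfrac34k_l^2-6k_l\bigr)-6\tau .
\end{aligned}
$$

Let $\lambda_1,\dots,\lambda_{19}$ be the 19 largest eigenvalues of $G$. By Lemma 3.1, all the other eigenvalues vanish, and
$$
\begin{aligned}
0\le\sum_{i=1}^{19}(12-\lambda_i)(\lambda_i-5)^2
&=19\cdot300-145\operatorname{tr}G+22\operatorname{tr}G^2-\operatorname{tr}G^3\\
&=6\tau-4632+\sum_l\bigl(17k_l-\tfrac34k_l^2\bigr)\\
&=6\tau-8-\tfrac1{12}\sum_l(3k_l-34)^2 .\qquad∎
\end{aligned}
$$

## 4. Singular points

Let $R$ be an irreducible root system of type $A$, $D$ or $E$ and of rank $r$. A non-zero vector $\omega$ in its span is called *minuscule* if $\langle\omega,e\rangle\in\{0,\pm1\}$ for all roots $e$. For such a vector, put
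$$
a:=|\omega|^2,\qquad\delta:=\max_w\bigl(a-\langle\omega,w\omega\rangle\bigr),
$$
where $w$ runs over the Weyl group of $R$.

**Lemma 4.1.** *For a minuscule vector, one has $a^2/r\le a-a^2/\delta$.*

*Proof.* Up to automorphisms of $R$, the minuscule vectors are as follows [Bo, Ch. VIII, §7.3].

| $R$ | $\omega$ | $a$ | $\delta$ |
|---|---|---|---|
| $A_r$ | $k$-th fundamental weight, $1\le k\le\frac{r+1}2$ | $\frac{k(r+1-k)}{r+1}$ | $k$ |
| $D_r$, $r\ge4$ | $(1,0,\dots,0)$ | $1$ | $2$ |
| $D_r$, $r\ge4$ | $(\frac12,\dots,\frac12)$ | $r/4$ | $\lfloor r/2\rfloor$ |
| $E_6$ | weight with orbit of length 27 | $4/3$ | $2$ |
| $E_7$ | weight with orbit of length 56 | $3/2$ | $3$ |

The claim is equivalent to $\frac1a\ge\frac1\delta+\frac1r$. In the first row it holds because $\frac1a=\frac1k+\frac1{r+1-k}$. In the third it holds because $3\lfloor r/2\rfloor\ge r$. In the other rows it reads $1\ge\frac12+\frac1r$, $\frac34\ge\frac12+\frac16$ and $\frac23\ge\frac13+\frac17$. ∎

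Let $P$ be the orthogonal projection of $E$ onto $\bigoplus E_j$. For a line $l$, put
$$
a(l):=|Pv_l|^2\le\tfrac94,\qquad \Phi(l):=\frac1{|W|}\sum_{w\in W}\varphi\bigl(w(l)\bigr)\in V .
$$

**Proposition 4.2.** *The vectors $\Phi(l)$ are pairwise orthogonal, and*
$$
\|\Phi(l)\|^2\le\tfrac23\bigl(3-a(l)\bigr)^2 .
$$

*Proof.* By (2.3) and the $W$-invariance of the intersection form,
$$
\Phi(l)*\Phi(m)=\frac1{|W|}\sum_{w\in W}\bigl(w(l)\cdot m\bigr)\bigl(w(l)\cdot m-1\bigr).\tag{4.1}
$$
If $l\ne m$, every summand vanishes by Lemma 2.1(3).

Now fix $l$. Let $\omega_j$ be the projection of $v_l$ to $E_j$, and keep only the indices $j$ with $\omega_j\neq0$. By Lemma 2.1(1), each $\omega_j$ is minuscule. Let $a_j,\delta_j$ be its invariants, so that $a:=a(l)=\sum a_j$. For $w=(w_j)\in W$, equation (2.2) gives
$$
w(l)\cdot l=-2+\sum_j\bigl(a_j-\langle\omega_j,w_j\omega_j\rangle\bigr).\tag{4.2}
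$$
Choosing each $w_j$ to maximize its summand and applying Lemma 2.1(2), we obtain $\sum\delta_j\le3$. Lemma 4.1 and the Cauchy–Schwarz inequality then give
$$
\sum_j\frac{a_j^2}{r_j}\le a-\sum_j\frac{a_j^2}{\delta_j}\le a-\frac{a^2}3.\tag{4.3}
$$

Let $w\in W$ be uniformly distributed, so that its components $w_j$ are independent. The action of $W_j$ on $E_j$ is irreducible and non-trivial, so the mean of $w_j\omega_j$ is zero. The mean of $w_j\omega_j\otimes w_j\omega_j$ is a self-adjoint operator on $E_j$ of trace $a_j$ that commutes with $W_j$. It is therefore the scalar $a_j/r_j$.

It follows that $\langle\omega_j,w_j\omega_j\rangle$ has mean 0 and variance $a_j^2/r_j$. By (4.2), the variable $w(l)\cdot l$ has mean $a-2$ and variance $\sum a_j^2/r_j$. From (4.1) and (4.3) we conclude that
$$
\|\Phi(l)\|^2=(a-2)(a-3)+\sum_j\frac{a_j^2}{r_j}\le(3-a)\Bigl(2-a+\frac a3\Bigr)=\frac23(3-a)^2 .\qquad∎
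$$

## 5. Proofs

### 5.1. Proof of Theorem 1.1

Assume that $X$ has at least 48 lines, no four of them coplanar. Let $\Gamma$ be the subgraph induced by any 48 lines, and let $\tau$ be the number of its triangles.

By Lemma 2.2, each triangle in $\Gamma$ has a vertex $l$ with $k_l=2$. Such a vertex lies in only one triangle, so there are at least $\tau$ of them. Proposition 3.2 now gives
$$
72\,\tau\ge96+28^2\,\tau,
$$
which is impossible. ∎

### 5.2. Proof of Theorem 1.2

Put
$$
Q:=4\operatorname{id}_E-3P,\qquad\gamma:=\frac{\operatorname{tr}Q}{27-n}=\frac{4n-3\mu}{27-n},\qquad U:=(Q+\gamma\operatorname{id}_E,\,0)\in V .
$$
Since $\operatorname{tr}(Q+\gamma\operatorname{id}_E)=27\gamma$, we have $U*(T,x)=\operatorname{tr}(QT)$ for all $(T,x)\in V$. In particular,
$$
\|U\|^2=\operatorname{tr}Q^2+\gamma\operatorname{tr}Q=16n-15\mu+\frac{(4n-3\mu)^2}{27-n}.
$$
The operator $Q$ commutes with $W$, so for each line $l$,
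$$
U*\Phi(l)=\langle Qv_l,v_l\rangle=3\bigl(3-a(l)\bigr)>0 .
$$
Hence $\Phi(l)\neq0$. By Proposition 4.2 and Bessel's inequality,
$$
\|U\|^2\ge\sum_l\frac{\bigl(U*\Phi(l)\bigr)^2}{\|\Phi(l)\|^2}\ge\frac{27}2\,N .
$$
This is the first inequality of the theorem.

In the range $0\le\mu\le n\le19$, the expression for $\|U\|^2$ increases with $n$ and decreases with $\mu$. Substituting $n=19$ gives the second inequality. ∎

### 5.3. Proof of Addendum 1.4

We use two published results.

1. Let $S$ be a primitive hyperbolic sublattice of the K3 lattice, and let $h\in S$ satisfy $h^2=4$. Assume that $S$ has no vector $u$ with $(u^2,u\cdot h)=(-2,0)$ or $(0,2)$. Then $(S,h)$ is the polarized Néron–Severi lattice of a smooth quartic, and each $u\in S$ with $(u^2,u\cdot h)=(-2,1)$ is the class of a line on it. This follows from the surjectivity of the period map and Saint-Donat's theorem, see [DIS, §3.2].
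2. A smooth complex quartic with more than 52 lines is projectively equivalent to one of ten surfaces, all of Picard number 20 [DIS, Theorem 1.1 and Table 1].

Let $S\subset\operatorname{NS}(\tilde X)$ be the orthogonal complement of the exceptional curves. It is primitive in $H^2(\tilde X;\mathbb Z)$ and has rank $\rho-\mu\le19$. It contains $h$ and all lines disjoint from $\operatorname{Sing}X$.

By Riemann–Roch, a class of square $-2$ and degree 0 is a combination of exceptional curves, so it cannot lie in $S$. Together with (2.1), this shows that (1) applies to $S$. The resulting smooth quartic has Picard number at most 19, so by (2) it has at most 52 lines. Hence at most 52 lines of $X$ lie in $S$. ∎
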